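\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Kyle's equilibrium with fractional noise]
{Existence and uniqueness of Kyle's equilibrium with fractional noise trading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kyle's continuous time model of insider trading when the noise demand is a fractional Brownian motion with Hurst exponent $H>1/2$ and past order flow is public. For every such $H$ we prove that a linear equilibrium exists, and that all equilibria, including nonlinear and randomized ones, have the same price process. The mean squared pricing error is of order $(T-t)^{2-2H}$. The proof rests on two conservation laws for a nonlocal variational problem, which rule out profitable price manipulation.
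\end{abstract}

\maketitle

\section{Introduction}

Let the cumulative order flow for an asset be
\begin{equation}\label{Y}
Y_t=\int_0^t x_s\,ds+\sigma B^H_t,\qquad -\infty<t<T .
\end{equation}
Here $\sigma B^H$, with $\sigma>0$, is the demand of noise traders and $x$ is the trading rate of an insider. The insider arrives at time $0$, so $x_s=0$ for $s<0$. She knows the value $v\sim N(0,\Sigma)$ of the asset, which is independent of $B^H$ and is announced at time $T$.

The noise is a two-sided fractional Brownian motion (fBm), that is, a continuous centered Gaussian process with $B^H_0=0$ and
$$
\E (B^H_t-B^H_s)^2=|t-s|^{2H}.
$$
When $H>1/2$, the correlations of its increments are positive and decay as the power $2H-2$ of the lag. Such slow decay is a well documented feature of real order flows \cite{BGPW}, \cite{LF}.

Market makers observe $\F^Y_t=\sigma\{Y_s,\ -\infty<s\le t\}$. The insider observes $\G_t=\sigma\{v,U,B^H_s,\ s\le t\}$, where $U$ is an independent uniform variable which lets her randomize. All $\sigma$-algebras are completed. A \emph{strategy} is a $\G$-progressive process $x$ on $[0,T)$ such that $\E\int_0^tx_s^2ds<\infty$ for $t<T$. A \emph{pricing rule} is a progressively measurable functional $\pi$ of a continuous path such that $\int_0^t\pi_s(Y)^2ds<\infty$ a.s. for all $t<T$ and all strategies. A strategy is \emph{admissible} for $\pi$ if $\E\int_0^t|\pi_s(Y)x_s|ds<\infty$ for $t<T$, and then its profit is
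$$
\Pi(x,\pi)=\limsup_{t\to T}\ \E\int_0^t\big(v-\pi_s(Y)\big)x_s\,ds .
$$
A pair $(x,\pi)$ is an \emph{equilibrium} if $x$ maximizes $\Pi(\cdot,\pi)$ over the admissible strategies and the price $P_t=\pi_t(Y)$ which it generates is rational:
\begin{equation}\label{rat}
P_t=\E(v|\F^Y_t),\qquad t\in[0,T).
\end{equation}

For $H=1/2$ this is the model of Kyle \cite{Kyle} and Back \cite{Back}. It has the explicit equilibrium
$$
P_t=\lambda Y_t,\qquad x_t=\frac{v-P_t}{\lambda(T-t)},\qquad \lambda=\frac1\sigma\sqrt{\Sigma/T},
$$
in which $\E(v-P_t)^2=\Sigma(1-t/T)$. The price impact is permanent and constant, and this makes optimality of the strategy easy to check.

Fractional noise with $H>1/2$ was introduced into the model by Biagini, Hu, Meyer-Brandis and {\O}ksendal \cite{BHMO}, in a market with no history before time $0$. Following \cite{ABO}, they restrict the insider to strategies $x_t=\beta_t(v-P_t)$, let the price adjust to $\beta$, and derive an equation for the optimal intensity. An equilibrium requires more: the strategy must be optimal against a \emph{fixed} pricing rule. With correlated noise this rule has a transient, time dependent impact, which the insider might be able to manipulate. Among related models, \cite{YHH} combines stochastic liquidity with a semimartingale approximation of the fBm. A stationary discrete time model with correlated noise is solved in \cite{VMTB}, numerically and, in special cases, analytically. To our knowledge, existence of a linear equilibrium with fBm noise has not been proved for any $H>1/2$.

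\section{The main results}

Below $f\asymp g$ means that $f/g$ is bounded between two positive constants.

\begin{thm}\label{main}
Let $H\in(1/2,1)$.

\medskip\noindent
1. The market \eqref{Y} has an equilibrium $(x^*,\pi^*)$ in which the pricing rule is linear and
$$
x^*_t=\beta_t(v-P^*_t).
$$
Here $P^*$ is the equilibrium price and $\beta$ is deterministic, continuous and positive on $(0,T)$. No other strategy is optimal against $\pi^*$.

\medskip\noindent
2. Every equilibrium $(x,\pi)$ has the price process $P^*$ and the profit $\Pi(x^*,\pi^*)$, and satisfies
$$
x_t-\E(x_t|\F^Y_t)=x^*_t\quad\text{a.s. for almost all } t.
$$
In particular, the equilibrium intensity $\beta$ is unique.

\medskip\noindent
3. On the interval $(0,T)$,
\begin{gather*}
\E(v-P^*_t)^2\asymp(T-t)^{2-2H},\qquad
\frac{d}{dt}\langle P^*\rangle_t\asymp(T-t)^{1-2H},\\
\beta_t\asymp t^{H-1/2}(T-t)^{2H-2}.
\end{gather*}
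\end{thm}

\begin{rem}
As in the classical model, the value is fully revealed at time $T$. Memory delays the revelation, and the volatility of the price becomes unbounded near the announcement. The impact of an order placed at time $s$ on the price at time $t$ behaves as $(t-s)^{1/2-H}$ when $s\to t$, see Section \ref{sec:rule}. This is the exponent which makes prices diffusive in the propagator model of \cite{BGPW}.
\end{rem}

The equilibrium is built from the solution of a deterministic problem, which is the analogue in our setting of the one posed in \cite{BHMO}. Put
$$
\alpha=H-\tfrac12\in(0,\tfrac12),\qquad \tau_t=1-t,\qquad (Kf)_t=\int_0^t(t-s)^{\alpha-1}f_s\,ds .
$$
For a measurable function $\gamma\ge0$ on $[0,1)$ define
\begin{equation}\label{J}
S_t=\Big(1+\int_0^t\gamma_s^2ds\Big)^{-1},\qquad \beta=K\gamma,\qquad J(\gamma)=\int_0^1\beta_tS_t\,dt,
\end{equation}
where $1/\infty=0\cdot\infty=0$, and let
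$$
G_s=\int_s^1(t-s)^{\alpha-1}S_t\,dt,\qquad A_s=\int_s^1\beta_tS_t^2\,dt .
$$

\begin{thm}\label{var}
The functional $J$ attains a finite positive maximum $J^*$. Every maximizer $\gamma$, after modification on a null set, has the following properties.

\medskip\noindent
1. It is positive and continuously differentiable on $[0,1)$, and
\begin{equation}\label{EL}
2A_s\gamma_s=G_s,\qquad s\in[0,1).
\end{equation}

\noindent
2. It satisfies $S_t\asymp\tau_t^{1-2\alpha}$ and $\gamma_t\asymp\tau_t^{\alpha-1}$.

\medskip\noindent
3. The function
\begin{equation}\label{omega}
\omega(s)=\gamma_s\,\tau_s^{1-\alpha}\int_s^1S_t\,dt
\end{equation}
is nonincreasing on $[0,1)$.
\end{thm}

Equation \eqref{EL} will serve as the insider's first order condition. The monotonicity of \eqref{omega} will give the second order condition.

\section{Proof of Theorem \ref{main}}

Fix a maximizer $\gamma$ from Theorem \ref{var}. By part 2 of that theorem, $\gamma\in L^1(0,1)$.

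\subsection{The pricing rule}\label{sec:rule}
We use the Mandelbrot--Van Ness representation \cite{MVN}
$$
B^H_t=c_H\int_\Real\big((t-s)_+^\alpha-(-s)_+^\alpha\big)dW_s ,
$$
where $c_H>0$ and $W$ is a two-sided Brownian motion. It is invertible: $(B^H_s)_{s\le0}$ and $(W_s)_{s\le0}$ generate the same $\sigma$-algebra, see \cite{PT}. This $\sigma$-algebra is $\F^Y_0$, whatever the strategy.

By self-similarity of the fBm we can choose the units of time, price and volume so that $T=\Sigma=1$ and $\sigma c_H=1/\alpha$. Then
$$
\sigma B^H_t=\bar Z_t+\frac1\alpha\int_0^t(t-s)^\alpha dW_s=\bar Z_t+(KW)_t,\qquad t\in[0,1],
$$
where the continuous process $\bar Z$ is $\F^Y_0$-measurable. On $[0,1]$ the process $W$ is a $\G$-Brownian motion. By Kolmogorov's criterion, $KW$ is H\"older continuous of any order below $H$.

Let $y$ be a locally $\frac12$-H\"older function on $[0,1)$ with $y_0=0$. Abel's equation $Kf=y$ has the unique solution $f=Dy$, where (see \cite[\S 13]{SKM})
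$$
(Dy)_t=c\Big(\frac{y_t}{t^\alpha}+\alpha\int_0^t\frac{y_t-y_s}{(t-s)^{1+\alpha}}ds\Big),\qquad c=\frac{\sin\pi\alpha}\pi .
$$
This function is continuous and vanishes at $0$. Integrals of $C^1$ functions against $Dy$ are defined through integration by parts. Put
$$
\Phi_t(y)=\int_0^t\gamma_s\,d(Dy)_s,\qquad (Fu)_t=\Phi_t\Big(\int_0^\cdot u_sds\Big),
$$
where $u$ is locally square integrable on $[0,1)$. For $y=\int_0^\cdot u_sds$ we have $(Dy)_t=c\int_0^t(t-s)^{-\alpha}u_sds$, and hence
\begin{equation}\label{F}
(Fu)_t=c\int_0^t\Big(\gamma_t(t-s)^{-\alpha}-\int_s^t\gamma'_r(r-s)^{-\alpha}dr\Big)u_s\,ds .
\end{equation}
Since $\alpha<1/2$, for each $t_1<1$ there is a constant $C$ such that
\begin{equation}\label{Fb}
(Fu)_t^2\le C\int_0^tu_s^2ds,\qquad t\le t_1 .
\end{equation}
The operator $K$ commutes with integration, so for locally bounded $\eta$
\begin{equation}\label{FK}
(FK\eta)_t=\int_0^t\gamma_s\eta_sds,\qquad\text{and in particular}\quad F\beta=1/S-1 .
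\end{equation}

Define $\pi^*(Y)=P$ as the solution of the linear Volterra equation
\begin{equation}\label{rule}
P_t=S_t\big(\Phi_t(Y-\bar Z)+F(\beta P)_t\big).
\end{equation}
By \eqref{Fb} it has a unique continuous solution, which is a linear nonanticipative functional of $Y-\bar Z$. If $Y-\bar Z$ does not satisfy on $[0,t]$ the conditions imposed on $y$ above, we set $\pi^*_t=0$. This has probability zero under every strategy.

For any strategy $x$,
$$
\Phi_t(Y-\bar Z)=\int_0^t\gamma_sdW_s+(Fx)_t .
$$
By \eqref{Fb} and Gronwall's lemma, $\E P_t^2$ is locally bounded on $[0,1)$. Thus $\pi^*$ is a pricing rule and all strategies are admissible for it. Iterating \eqref{rule} and using \eqref{F}, we also see that the kernel of the map from $x$ to $P$ is $c\gamma_tS_t(t-s)^{-\alpha}+O((t-s)^{1-2\alpha})$ as $s\to t$.

Introduce the processes
$$
N_t=v-\int_0^t\gamma_sdW_s,\qquad P^*=v-SN,\qquad x^*=\beta(v-P^*).
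$$
Here $N$ is a $\G$-martingale on $[0,1)$ with $\E N_t^2=1/S_t$. Given a strategy $x$ with the price $P=\pi^*(Y)$, define its deviation from the feedback rule by
\begin{equation}\label{u}
u=x-\beta(v-P).
\end{equation}
Then $x+\beta P=\beta v+u$, and \eqref{FK} and \eqref{rule} give
\begin{equation}\label{vP}
v-P=S\,(N-Fu).
\end{equation}
For $x=x^*$ this implies $u=\beta(P-P^*)=\beta S\,Fu$, and so $u=0$ by \eqref{Fb}. Therefore the order flow $Y^*$ of $x^*$ satisfies $\pi^*(Y^*)=P^*$.

To check \eqref{rat}, put $\xi_t=v\int_0^t\gamma_sds+W_t$. Then
$$
P^*_t=S_t\int_0^t\gamma_sd\xi_s,\qquad (K\xi)_t=Y^*_t-\bar Z_t+\int_0^t\beta_sP^*_sds .
$$
Since $P^*$ is adapted both to $\xi$ and to $Y^*$, it follows that
$$
\F^{Y^*}_t=\F^Y_0\vee\sigma\{\xi_s,\ 0\le s\le t\}.
$$
The pair $(N,\xi)$ is Gaussian and independent of $\F^Y_0$, and $\E N_t\xi_s=0$ for $s\le t$. Hence $N_t$ is independent of $\F^{Y^*}_t$, and
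\begin{equation}\label{star}
P^*_t=\E(v|\F^{Y^*}_t),\qquad \E(v-P^*_t)^2=S_t,\qquad \Pi(x^*,\pi^*)=J^* .
\end{equation}
The estimates in part 3 of Theorem \ref{main} now follow from part 2 of Theorem \ref{var}, because $d\langle P^*\rangle_t=\gamma_t^2S_t^2dt$ and
$$
\beta_t\asymp\tau_t^{2\alpha-1}\int_0^{t/\tau_t}w^{\alpha-1}(1+w)^{\alpha-1}dw\asymp t^\alpha\tau_t^{2\alpha-1}.
$$

\subsection{The cost of a deviation}
For $n\ge0$ let
$$
\omega_n(r)=\gamma_r\tau_r^{n+1-\alpha}\int_r^1\tau_t^nS_tdt
=\omega(r)\cdot\tau_r^n\cdot\frac{\int_r^1\tau_t^nS_tdt}{\int_r^1S_tdt}.
$$
The last factor is a weighted average of a nonincreasing function over $[r,1]$, so it is nonincreasing in $r$. By part 3 of Theorem \ref{var},
\begin{equation}\label{on}
\omega_n'\le0\quad\text{for all } n,\qquad \omega_1'<0\quad\text{on }[0,1).
\end{equation}
For locally square integrable $u$ and $t_0<1$ put $y=\int_0^\cdot u_sds$ and
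$$
h_n(r)=\int_0^r\tau_s^{\alpha-1-n}d(Dy)_s,\qquad
|u|_{t_0}^2=\frac{1-\alpha}2\int_0^{t_0}|\omega_1'(r)|\,h_1(r)^2dr .
$$
As in \eqref{Fb}, $|\cdot|_{t_0}$ is a continuous seminorm on $L^2(0,t_0)$. It is in fact a norm: if $h_1=0$ on $[0,t_0]$, then $Dy=0$ and hence $y=0$ there.

The next lemma computes the first variation of the profit and bounds the second. Its part (b) expresses absence of price manipulation, cf. \cite{HS}, \cite{Gath}. To prove it we expand the power kernel in exponentials with positive weights. This device is familiar from the spectral analysis of fractional kernels \cite{Ukai}, \cite{KMC}; here the exponentials are taken in the variable $\log\tau_t$.

\begin{lem}\label{dev}
Let $u$ be a $\G$-progressive process which vanishes outside $[0,t_1]$, $t_1<1$, and satisfies $\E\|u\|^2<\infty$, where $\|\cdot\|$ is the norm of $L^2(0,1)$. Then $f=Fu$ satisfies $\sup_{t<1}|f_t|\le C(t_1)\|u\|$, and
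\begin{align*}
\mathrm{(a)}\quad&\E\int_0^1S_tN_t\,(u_t-2\beta_tS_tf_t)\,dt=0,\\
\mathrm{(b)}\quad&Q(u):=\int_0^1S_tf_t\,(u_t-\beta_tS_tf_t)\,dt\ge|u|^2_{t_0}\quad\text{for all } t_0<1 .
\end{align*}
\end{lem}

\begin{proof}
Let $t_2=(1+t_1)/2$. On $[0,t_2]$ the bound for $f$ is \eqref{Fb}. On $[t_2,1)$ the function $(Dy)_t=c\int_0^{t_1}(t-s)^{-\alpha}u_sds$ has a derivative bounded by $C\|u\|$, and the bound follows from $\gamma\in L^1(0,1)$.

We have $\E(S_tN_t)^2\le1$ and $\beta S\in L^1(0,1)$. So, among processes supported in a fixed compact subinterval of $[0,1)$, the expression in (a) is continuous in the norm $(\E\|u\|^2)^{1/2}$, and both sides of (b) are continuous in $\|u\|$. We may therefore replace $u$ by its convolution with a smooth probability density supported on $[0,\eps]$. After this, $u$ is adapted and smooth, and $u_0=0$. Hence $u=K\eta$, where $\eta=Du$ is adapted and $\E\sup_{t}\eta_t^2<\infty$. By \eqref{FK}, $f_t=\int_0^t\gamma_s\eta_sds$. All integrals below converge absolutely.

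\medskip\noindent
a. Since $\E N_t\eta_s=\E N_s\eta_s$ for $s\le t$, Fubini's theorem turns the expectation into
$$
\int_0^1\E(N_s\eta_s)\,(G_s-2A_s\gamma_s)\,ds ,
$$
which is zero by \eqref{EL}.

\medskip\noindent
b. Using \eqref{EL} again,
$$
\int_0^1\beta_tS_t^2f_t^2dt=\int_0^12A_s\gamma_s\eta_sf_sds=\int_0^1G_s\eta_sf_sds .
$$
Consequently
\begin{align*}
Q(u)&=\iint_{s<t}(t-s)^{\alpha-1}S_t\,\eta_s\,(f_t-f_s)\,ds\,dt\\
&=\iiint_{s<r<t}(t-s)^{\alpha-1}S_t\,\eta_s\,\gamma_r\eta_r\,ds\,dr\,dt .
\end{align*}
Since $t-s=\tau_s(1-\tau_t/\tau_s)$, the binomial series gives
$$
(t-s)^{\alpha-1}=\sum_{n=0}^\infty k_n\,\tau_s^{\alpha-1-n}\tau_t^n,\qquad
k_n=\prod_{j=1}^n\frac{j-\alpha}j>0 .
$$
Substitute this and use $\eta_r=\tau_r^{n+1-\alpha}h_n'(r)$ to get
$$
Q(u)=\sum_{n=0}^\infty k_n\int_0^1\omega_nh_nh_n'\,dr .
$$
By \eqref{on}, for every $t<1$,
$$
\int_0^t\omega_nh_nh_n'\,dr=\frac12\omega_n(t)h_n(t)^2+\frac12\int_0^t|\omega_n'|h_n^2\,dr .
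$$
Letting $t\to1$ shows that all terms of the series are nonnegative, and that the term with $n=1$ is at least $|u|_{t_0}^2$.
\end{proof}

\subsection{Optimality}
Let $x$ be any strategy, let $P=\pi^*(Y)$ and define $u$ by \eqref{u}. Take $t_0\le t_1<1$ and put $\tilde u=u\mathbf 1_{[0,t_1]}$ and $e=S(N-F\tilde u)$. By \eqref{vP}, on $[0,t_1]$ we have $v-P=e$ and $x=\beta e+\tilde u$. Since $\beta\ge0$, Lemma \ref{dev} gives
\begin{align*}
\E\int_0^{t_1}(v-P_t)x_tdt&\le\E\int_0^1(\beta_te_t^2+e_t\tilde u_t)\,dt\\
&=J^*+\E\int_0^1S_tN_t\big(\tilde u_t-2\beta_tS_t(F\tilde u)_t\big)dt-\E\,Q(\tilde u)\\
&\le J^*-\E|u|_{t_0}^2 .
\end{align*}
Thus $\Pi(x,\pi^*)\le J^*-\E|u|_{t_0}^2$ for all $t_0<1$. If $u=0$, then $P=P^*$ and $x=x^*$ by \eqref{vP}. Therefore
\begin{equation}\label{best}
\Pi(x,\pi^*)\le J^*,\quad\text{with equality only for } x=x^* .
\end{equation}
Together with \eqref{star}, this proves part 1.

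\subsection{Uniqueness}
If $\E(x_t|\F^Y_t)=0$, the profit of $x$ does not depend on the pricing rule. Such strategies are called inconspicuous, see \cite{Back}, \cite{Cho}. We use them in a duality argument; for other uses of duality in Kyle's model see \cite{RV}, \cite{BCEL}.

Let $(x,\pi)$ be an equilibrium with order flow $Y$ and price $P$. Define
$$
\theta_n=\inf\Big\{t:\int_0^t\pi_s(Y^*)^2ds\ge n\Big\}\wedge\Big(1-\frac1n\Big).
$$
These are $\F^{Y^*}$-stopping times which increase to $1$. The strategy $x^*\mathbf 1_{[0,\theta_n]}$ is admissible for $\pi$, and its order flow equals $Y^*$ up to time $\theta_n$. Since $\E(x^*_t|\F^{Y^*}_t)=0$, its profit against $\pi$ is
$$
\E\int_0^{\theta_n}\big(v-\pi_t(Y^*)\big)x^*_tdt=\E\int_0^{\theta_n}\beta_t(v-P^*_t)^2dt\xrightarrow[n\to\infty]{}J^* .
$$
Optimality of $x$ thus gives $\Pi(x,\pi)\ge J^*$.

Let $\hat x_t$ be a progressive version of $\E(x_t|\F^Y_t)$ and consider the strategy $x^\circ=x-\hat x$. Its order flow $Y^\circ=Y-\int_0^\cdot\hat x_sds$ is $\F^Y$-adapted, and $\E(x_t^\circ|\F^Y_t)=0$. Using \eqref{rat}, for almost all $t$ we get
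$$
\E\big(v-\pi^*_t(Y^\circ)\big)x^\circ_t=\E\, vx^\circ_t=\E(v-P_t)x_t .
$$
Hence $\Pi(x^\circ,\pi^*)=\Pi(x,\pi)\ge J^*$. By \eqref{best}, $\Pi(x,\pi)=J^*$ and $x^\circ=x^*$.

It follows that $Y^*=Y^\circ$, and so $P^*$ is $\F^Y$-adapted. Therefore, for almost all $t$,
$$
0=\E(x^*_t|\F^Y_t)=\beta_t(P_t-P^*_t).
$$
For an arbitrary $s<1$ choose such times $t\downarrow s$. Then $P_s=\E(P^*_t|\F^Y_s)\to P^*_s$ in $L^2$. Finally, if $x$ is a deterministic function times $v-P$, then $\hat x=0$ and $x=x^*$. This proves part 2.

\section{Proof of Theorem \ref{var}}

We do not solve the nonlinear equation \eqref{EL}. Instead we use two identities of Noether type, which reflect the behavior of the kernel $(t-s)^{\alpha-1}$ under translations and dilations. They control the past of $\gamma$ well enough to give both the growth estimates and the monotonicity of $\omega$.

\subsection{Existence and the Euler equation}
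Put $\lambda=\gamma S$. For every measurable $\gamma\ge0$,
\begin{equation}\label{basic}
J(\gamma)=\int_0^1\gamma_sG_sds,\qquad G_s\le\frac{\tau_s^\alpha S_s}\alpha,\qquad\int_s^1\lambda_t^2dt\le S_s ,
\end{equation}
where the last bound holds since $S'=-\lambda^2$ a.e. on $\{S>0\}$. Hence $J^*=\sup J\in(0,1/\alpha]$.

\begin{lem}
The supremum is attained, and every maximizer satisfies part 1 of Theorem \ref{var}.
\end{lem}

\begin{proof}
Let $\gamma^n$ be a maximizing sequence, with the corresponding $S^n$ and $G^n$. By Helly's theorem we may assume that $S^n\to\bar S$ pointwise. Then $G^n$ converges boundedly to the function $\bar G$ built from $\bar S$. Let $t_0=\sup\{t:\bar S_t>0\}$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\limsup_{n\to\infty}\int_t^1\gamma^n_sG^n_sds\le\frac{\sqrt{t_0-t}}\alpha,\qquad t\le t_0 .
\end{equation}
Indeed, this is immediate if $t_0=1$. Otherwise the integral is at most $(\sqrt{t'-t}+\sqrt{S^n_{t'}})/\alpha$ for any $t'\in(t_0,1)$, and $S^n_{t'}\to0$. In particular $t_0>0$.

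For each $t<t_0$ the sequence $\gamma^n$ is eventually bounded in $L^2(0,t)$. Along a subsequence it converges weakly in all these spaces to some $\gamma\ge0$, which we extend by zero to $[t_0,1)$. By weak lower semicontinuity of the norm, $S\ge\bar S$ except possibly at $t_0$, so $G\ge\bar G$. Hence, for $t<t_0$,
$$
\lim_{n\to\infty}\int_0^t\gamma^n_sG^n_sds=\int_0^t\gamma_s\bar G_sds\le J(\gamma).
$$
Adding \eqref{tail} and letting $t\to t_0$ gives $J(\gamma)=J^*$.

Now let $\gamma$ be any maximizer and let $\theta=\sup\{t:S_t>0\}$, which is positive since $J^*>0$. The function $t\mapsto\sqrt\theta\,\gamma_{\theta t}$ has the value $\theta^{-H}J^*$. Thus $\theta=1$, that is, $S>0$ on $[0,1)$.

Take a bounded function $\phi$ with compact support in $[0,1)$. Extend \eqref{J} to signed functions; then $J(\gamma+\eps\phi)\le J(|\gamma+\eps\phi|)\le J^*$. Under this perturbation $S_t$ becomes
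$$
S_t-2\eps S_t^2\int_0^t\gamma_s\phi_sds+O(\eps^2)S_t ,
$$
uniformly in $t$. Since $\beta S$ is integrable and $K\phi$ is bounded, we can differentiate at $\eps=0$ and get
$$
\int_0^1\phi_s(G_s-2A_s\gamma_s)ds=0 .
$$
So \eqref{EL} holds a.e. The function $G$ is continuous and positive on $[0,1)$. Hence the continuous nonincreasing function $A$ is also positive there, and $\gamma=G/(2A)$ has a positive continuous version. Then $\beta$ is continuous, and $A$ and $S$ are $C^1$.

Let $\nu$ be the measure with $\nu((t,1])=S_t$ for $t<1$. It has the continuous density $\lambda^2$ on $[0,1)$ and possibly an atom at $1$. We have
\begin{equation}\label{G}
G_s=\frac1\alpha\int_{(s,1]}(t-s)^\alpha\nu(dt),\qquad G'_s=-\int_{(s,1]}(t-s)^{\alpha-1}\nu(dt).
\end{equation}
The last integral is continuous on $[0,1)$, so $G$ and $\gamma$ are $C^1$.
\end{proof}

\subsection{Two conservation laws}
From now on $\gamma$ is a maximizer. For $s\le t$ let
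$$
g_s(t)=\int_0^s(t-u)^{\alpha-1}\gamma_u\,du
$$
be the contribution to $\beta_t$ of the times before $s$. Define $V_s=A_s/S_s$ and
$$
I_s=\int_{(s,1]}g_s(t)\nu(dt),\quad
L_s=\int_{(s,1]}\tau_tg_s(t)\nu(dt),\quad
M_s=\int_s^1g_s(t)S_tdt .
$$

\begin{lem}
There is a constant $\mu>0$ such that on $[0,1)$
\begin{align}
A\gamma^2+I&=\mu,\label{N1}\\
\tau A\gamma^2+L&=2H(V-M).\label{N2}
\end{align}
\end{lem}

\begin{proof}
Each of $I_s$, $L_s$ and $M_s$ is a double integral over $\{u<s<t\}$. For $u<t$ the indicator of this set is $\mathbf 1_{\{u<s\}}-\mathbf 1_{\{t\le s\}}$. Therefore Fubini's theorem, \eqref{G} and the relation $\tau_t=\tau_u-(t-u)$ give
$$
I'=-\gamma G'-\beta\lambda^2,\qquad L'=\tau I'-\alpha\gamma G,\qquad M'=\gamma G-\beta S .
$$
By \eqref{EL}, $A\gamma^2=\gamma G-A\gamma^2$. Differentiating the right hand side,
$$
(A\gamma^2)'=\gamma'(G-2A\gamma)+\gamma G'+\beta\lambda^2=-I' .
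$$
This is \eqref{N1}, with $\mu=A_0\gamma_0^2$.

Next, $V'=A\gamma^2-\beta S$ and $\gamma G=2A\gamma^2$, so
\begin{equation}\label{VM}
(V-M)'=-A\gamma^2,\qquad(\tau A\gamma^2+L)'=-(1+2\alpha)A\gamma^2 .
\end{equation}
Since $1+2\alpha=2H$, the two sides of \eqref{N2} differ by a constant. Both tend to zero as $s\to1$: the left side is at most $\mu\tau_s$, while $V_s$ and $M_s$ lie between $0$ and $\int_s^1\beta_tS_tdt$.
\end{proof}

\subsection{Growth estimates}
We now prove part 2. The left side of \eqref{N2} is at least $\tau A\gamma^2=\tau\gamma^2SV$, so
\begin{equation}\label{r}
M\le V,\qquad\tau\gamma^2S\le2H .
\end{equation}
The function $g_s(t)$ is nonincreasing in $t$, while $(t-s)^{1-\alpha}g_s(t)$ is nondecreasing. Hence
$$
\alpha\int_s^tg_s(z)dz\le(t-s)g_s(t)\le\int_s^tg_s(z)dz .
$$
Integration against $\nu$ gives $\alpha M\le\tau I-L\le M$. By \eqref{N1} and \eqref{N2}, $\mu\tau=2H(V-M)+\tau I-L$. Therefore
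\begin{equation}\label{V}
\alpha V\le\mu\tau\le2HV .
\end{equation}

By \eqref{r}, $(\log S)'=-\gamma^2S\ge-2H/\tau$, so $S_t\ge S_s(\tau_t/\tau_s)^{2H}$ for $t\ge s$. Together with \eqref{basic} this shows that $G\asymp\tau^\alpha S$. Then \eqref{EL} and \eqref{V} give
$$
\gamma=\frac{G}{2SV}\asymp\tau^{\alpha-1},
$$
and \eqref{r} yields $S\le C\tau^{1-2\alpha}$.

For the lower bound, \eqref{VM} and \eqref{basic} imply
$$
V_s-M_s=\frac12\int_s^1\gamma_tG_tdt\le\frac{\tau_s^\alpha}{2\alpha}\int_s^1\lambda_tdt\le C\tau_s^H\sqrt{S_s}.
$$
Since $\alpha<1/2$, the Cauchy--Schwarz inequality gives $g_s(t)\le C(t-s)^{\alpha-1/2}S_s^{-1/2}$, and so $M_s\le C\tau_s^H\sqrt{S_s}$ as well. Thus $V\le C\tau^H\sqrt S$. By \eqref{V}, $S\ge C^{-1}\tau^{2-2H}=C^{-1}\tau^{1-2\alpha}$.

\subsection{Monotonicity}
It remains to prove part 3. Fix $s\in[0,1)$; functions written without an argument are evaluated at $s$. Let $\zeta$ be an auxiliary random variable with
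$$
\mathbb P(\zeta>z)=S_{s+\tau z}/S_s,\qquad z\in[0,1).
$$
By part 2 it takes values in $(0,1)$. Put $m=\E\zeta$ and $\bar m=1-m$, and rescale $g_s$ by
$$
\varphi(z)=\frac{\tau S}V\,g_s(s+\tau z),\qquad z\in[0,1].
$$
We need the following nonnegative quantities:
\begin{gather*}
q=\varphi(0)=-\frac{\tau A'}A,\qquad r=\tau\gamma^2S=\frac{\tau A\gamma^2}V,\\
a=\E\varphi(\zeta)=\frac{\tau I}V,\qquad
b=\E(1-\zeta)\varphi(\zeta)=\frac LV,\qquad
p=\E\int_0^\zeta\varphi(z)dz=\frac MV .
\end{gather*}
Identity \eqref{N2} and monotonicity of $\varphi$ give
\begin{equation}\label{rel}
r+b=2H(1-p),\qquad p\le1,\qquad b\le a,\qquad b\le\bar mq .
\end{equation}

By \eqref{G},
\begin{equation}\label{Gz}
G=\frac{S\tau^\alpha}\alpha\,\E\zeta^\alpha,\qquad G'=-S\tau^{\alpha-1}\E\zeta^{\alpha-1},\qquad\int_s^1S_tdt=S\tau m .
\end{equation}
Chebyshev's inequality for monotone functions gives
\begin{equation}\label{cheb}
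\E\zeta^\alpha\le m\,\E\zeta^{\alpha-1},\qquad\E\zeta^{1+\alpha}\ge m\,\E\zeta^\alpha .
\end{equation}
Since $\gamma=G/(2A)$, logarithmic differentiation of \eqref{omega} yields
$$
\frac{\tau\omega'}\omega=q-\alpha\frac{\E\zeta^{\alpha-1}}{\E\zeta^\alpha}-(1-\alpha)-\frac1m\le q-q_0,\qquad
q_0:=2+(1+\alpha)\frac{\bar m}m .
$$
So we have to show that $q\le q_0$. The main step is the following bound.

\begin{lem}\label{key}
With $\kappa=2\alpha/(1+\alpha)\in(0,1)$,
$$
(1-\kappa m\bar m)\,q\le\max\big\{2,\ 4H(1-\kappa m)\big\}.
$$
\end{lem}

\begin{proof}
For $u\le s$, identity \eqref{N1} and monotonicity of $A$ give
$$
\gamma_u^2\le\frac\mu{A_u}\le\frac\mu{A_s}=\gamma_s^2\Big(1+\frac ar\Big)\le\gamma_s^2\Big(1+\frac a{2r}\Big)^2 .
$$
By \eqref{EL} and \eqref{Gz}, $V=\tau^\alpha\E\zeta^\alpha/(2\alpha\gamma)$. After the substitution $u=s-\tau w$ in the definition of $g_s$ we obtain
\begin{equation}\label{mix}
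\varphi(z)=\int_0^{s/\tau}(w+z)^{\alpha-1}\rho(w)dw,\qquad
0\le\rho(w)=\frac{2\alpha r}{\E\zeta^\alpha}\,\frac{\gamma_{s-\tau w}}{\gamma_s}\le\frac{\alpha(2r+a)}{\E\zeta^\alpha}.
\end{equation}

For $z\in[0,1]$ consider the linear functional
$$
R_z[\psi]=\psi(0)-2\int_0^z\psi(t)dt-(1-2z)\psi(z).
$$
It vanishes on constants. If $\psi$ is convex and nonincreasing, the trapezoid inequality $2\int_0^z\psi\le z(\psi(0)+\psi(z))$ gives
$$
R_z[\psi]\ge(1-z)\big(\psi(0)-\psi(z)\big)\ge0 .
$$
This applies to $\psi_w(t)=(w+t)^{\alpha-1}$, $w>0$. Moreover $\int_0^\infty(\psi_w(0)-\psi_w(t))dw=t^\alpha/\alpha$, and therefore
$$
\int_0^\infty R_z[\psi_w]dw=\frac1\alpha\Big(\frac{2z^{1+\alpha}}{1+\alpha}+(1-2z)z^\alpha\Big)=\frac{z^\alpha(1-\kappa z)}\alpha .
$$
Since the integrand is nonnegative, \eqref{mix} implies
$$
R_z[\varphi]\le(2r+a)\,\frac{z^\alpha(1-\kappa z)}{\E\zeta^\alpha}.
$$
Put $z=\zeta$, take expectations and use \eqref{cheb}:
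$$
q-2p-(2b-a)\le(2r+a)(1-\kappa m).
$$
Rearranging and applying \eqref{rel}, we get
\begin{align*}
q&\le2p+2(1-\kappa m)(r+b)+\kappa m(2b-a)\\
&\le2p+4H(1-\kappa m)(1-p)+\kappa m\bar m\,q .
\end{align*}
The claim follows because $0\le p\le1$.
\end{proof}

We compare this bound with
$$
(1-\kappa m\bar m)\,q_0=q_0-\kappa\bar m\big(2m+(1+\alpha)\bar m\big)\ge2+\bar m\Big(\frac{1+\alpha}m-2\kappa\Big)=:q_1 .
$$
Since $2\kappa\le1+\alpha$, we have $q_1\ge2$. Also
$$
4H(1-\kappa m)=2-\frac{4\alpha^2}{1+\alpha}+2(1+2\alpha)\kappa\bar m .
$$
Using $m+\bar m=1$ and the Cauchy--Schwarz inequality,
\begin{align*}
\frac{q_1-4H(1-\kappa m)}{\bar m}
&=\frac{1+\alpha}m+\frac{4\alpha^2}{(1+\alpha)\bar m}-8\alpha\\
&\ge\frac{(1+3\alpha)^2}{1+\alpha}-8\alpha=\frac{(1-\alpha)^2}{1+\alpha}>0 .
\end{align*}
Lemma \ref{key} now gives $(1-\kappa m\bar m)q\le q_1\le(1-\kappa m\bar m)q_0$. Hence $q\le q_0$ and $\omega'(s)\le0$, as required.

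\section{Concluding remarks}

Kyle's linear trading rule survives fractional noise for every $H\in(1/2,1)$, and the equilibrium price is unique without any assumption of linearity. In contrast with the Brownian case, the insider strictly prefers this rule to all other strategies. The proof uses the past of the noise only through $\bar Z$. Theorem \ref{main} therefore also holds in a market which opens at time $0$ with the Riemann--Liouville noise $\int_0^t(t-s)^{H-1/2}dW_s$.

The theorem does not cover the information structure of \cite{BHMO}, where the noise is an fBm whose history before time $0$ is not observed. There the kernel $(t-s)^{\alpha-1}$ acquires the factor $(t/s)^\alpha$, so it is no longer translation invariant and the derivation of \eqref{N1} and \eqref{N2} breaks down. We have also not shown that the ratios in part 3 of Theorem \ref{main} converge as $t\to T$.

\begin{thebibliography}{99}

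\bibitem{ABO}
K.~K. Aase, T.~Bjuland, and B.~{\O}ksendal.
Strategic insider trading equilibrium: a filter theory approach.
{\em Afr. Mat.}, 23(2):145--162, 2012.

\bibitem{Back}
K.~Back.
Insider trading in continuous time.
{\em Rev. Financ. Stud.}, 5(3):387--409, 1992.

\bibitem{BCEL}
K.~Back, F.~Cocquemas, I.~Ekren, and A.~Lioui.
Optimal transport and risk aversion in Kyle's model of informed trading.
arXiv:2006.09518, 2020.

\bibitem{BHMO}
F.~Biagini, Y.~Hu, T.~Meyer-Brandis, and B.~{\O}ksendal.
Insider trading equilibrium in a market with memory.
{\em Math. Financ. Econ.}, 6(3):229--247, 2012.

\bibitem{BGPW}
J.-P. Bouchaud, Y.~Gefen, M.~Potters, and M.~Wyart.
Fluctuations and response in financial markets: the subtle nature of `random' price changes.
{\em Quant. Finance}, 4(2):176--190, 2004.

\bibitem{Cho}
K.-H. Cho.
Continuous auctions and insider trading: uniqueness and risk aversion.
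{\em Finance Stoch.}, 7(1):47--71, 2003.

\bibitem{Gath}
J.~Gatheral.
No-dynamic-arbitrage and market impact.
{\em Quant. Finance}, 10(7):749--759, 2010.

\bibitem{HS}
G.~Huberman and W.~Stanzl.
Price manipulation and quasi-arbitrage.
{\em Econometrica}, 72(4):1247--1275, 2004.

\bibitem{KMC}
M.~Kleptsyna, D.~Marushkevych, and P.~Chigansky.
Asymptotic accuracy in estimation of a fractional signal in a small white noise.
{\em Autom. Remote Control}, 81(3):411--429, 2020.

\bibitem{Kyle}
A.~S. Kyle.
Continuous auctions and insider trading.
{\em Econometrica}, 53(6):1315--1335, 1985.

\bibitem{LF}
F.~Lillo and J.~D. Farmer.
The long memory of the efficient market.
{\em Stud. Nonlinear Dyn. Econom.}, 8(3), 2004.

\bibitem{MVN}
B.~B. Mandelbrot and J.~W. Van Ness.
Fractional Brownian motions, fractional noises and applications.
{\em SIAM Rev.}, 10(4):422--437, 1968.

\bibitem{PT}
V.~Pipiras and M.~S. Taqqu.
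Deconvolution of fractional Brownian motion.
{\em J. Time Ser. Anal.}, 23(4):487--501, 2002.

\bibitem{RV}
J.-C. Rochet and J.-L. Vila.
Insider trading without normality.
{\em Rev. Econ. Stud.}, 61(1):131--152, 1994.

\bibitem{SKM}
S.~G. Samko, A.~A. Kilbas, and O.~I. Marichev.
{\em Fractional integrals and derivatives: theory and applications}.
Gordon and Breach, Yverdon, 1993.

\bibitem{Ukai}
S.~Ukai.
Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation.
{\em J. Math. Phys.}, 12:83--92, 1971.

\bibitem{VMTB}
M.~Vodret, I.~Mastromatteo, B.~T\'oth, and M.~Benzaquen.
A stationary Kyle setup: microfounding propagator models.
arXiv:2011.10242, 2020.

\bibitem{YHH}
B.-Z. Yang, X.-J. He, and N.-J. Huang.
Equilibrium price and optimal insider trading strategy under stochastic liquidity with long memory.
{\em Appl. Math. Optim.}, 84(2):1209--1237, 2021.

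\end{thebibliography}

\end{document}
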